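\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{restateA}{Theorem~\ref{thm:main}}
\newtheorem*{restateB}{Theorem~\ref{thm:homotopy}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\tH}{\tilde{H}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title{A short proof of the Betti number bound for hypergraphs without ternary Berge cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim proved that if a hypergraph has no Berge cycle of length divisible by $3$, then the reduced Betti numbers of its independence complex sum to at most $1$. The original proof reduces this to a theorem of Zhang and Wu on graphs. We give a short direct proof, valid over every field, whose only topological tool is the long exact sequence of a pair. Each vertex and each edge of a minimal counterexample determines a line in its homology, and these lines repeat with period exactly $3$ along any cycle of the incidence graph. We also deduce that the independence complex is contractible or homotopy equivalent to a sphere, which answers a question of Kim.
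\end{abstract}

\section{Introduction}
All graphs, hypergraphs and simplicial complexes below are finite.
The \textit{independence complex} $I(G)$ of a graph $G$ has as its faces the vertex sets that span no edge.
Its topology is sensitive to cycle lengths modulo $3$.
For a cycle, Kozlov~\cite{Koz99} found that it is homotopy equivalent to a wedge of two spheres when the length is divisible by $3$, and to a single sphere otherwise.

Kalai and Meshulam conjectured that if $G$ has no induced cycle of length divisible by $3$, then the reduced Betti numbers of $I(G)$ sum to at most $1$.
Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS20} proved the corresponding bound on the reduced Euler characteristic, and Zhang and Wu~\cite{WZ25} proved the conjecture.
Kim~\cite{Kim22} then showed that $I(G)$ is contractible or homotopy equivalent to a sphere.
For graphs with no cycle at all of length divisible by $3$, Engstr\"om~\cite{Eng20} had derived this last conclusion from a structure theorem of Gauthier~\cite{Gau17}.
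More recently, Kim~\cite{Kim26} carried the bound on Betti numbers over to hypergraphs.
We prove the hypergraph theorem here without using any of these results.

\subsection{Hypergraphs and incidence graphs}
A \textit{hypergraph} $H$ on $V$ is an indexed family of subsets of $V$, called \textit{edges}.
Edges may be empty, nested or repeated, and edges with different indices count as distinct.
This includes the hypergraphs of \cite{Kim26}, and the extra freedom is convenient for induction.
The \textit{independence complex} $I(H)$ consists of the subsets of $V$ that contain no edge.

A \textit{Berge cycle} of length $k\geq 2$ is a sequence $v_1e_1\cdots v_ke_k$ of distinct vertices and distinct edges with $v_i,v_{i+1}\in e_i$, indices being read modulo $k$.
It is \textit{ternary} if $3$ divides $k$.
The \textit{incidence graph} $B(H)$ is the bipartite graph whose \textit{nodes} are the vertices and the edges of $H$, with $v$ adjacent to $e$ when $v\in e$.
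Thus a Berge cycle of length $k$ is the same thing as a cycle of length $2k$ in $B(H)$.

\subsection{The total Betti number and the homotopy type}
The following is the main theorem of \cite{Kim26}. It is stated there for the ranks of the integral homology groups, which is the case $\F=\mathbb{Q}$.

\begin{theorem}\label{thm:main}
If a hypergraph $H$ has no ternary Berge cycle, then $\sum_i\dim\tH_i(I(H);\F)\leq 1$ for every field $\F$.
\end{theorem}

The proof in \cite{Kim26} develops a hypergraph version of Barmak's star cluster theorem, uses it to replace $H$ by a graph, and then applies the theorem of Zhang and Wu.
One can shorten the passage to graphs: by a result of Nagel and Reiner~\cite{NR09}, in the form given in \cite{Mat20}, $I(B(H))$ is homotopy equivalent to the suspension of the Alexander dual of $I(H)$.
Either way the main work is left to a theorem on graphs, namely that of Zhang and Wu or those of Gauthier and Engstr\"om.
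Our argument replaces both the passage to graphs and the theorem on graphs.

Having the bound over all fields, we can also answer the question on homotopy types raised in \cite[Section~5]{Kim26}. We regard the complex $\{\varnothing\}$ as the sphere $\mathbb{S}^{-1}$.

\begin{theorem}\label{thm:homotopy}
If a hypergraph $H$ has no empty edge and no ternary Berge cycle, then $I(H)$ is contractible or homotopy equivalent to a sphere.
\end{theorem}

\subsection{Lines in a minimal counterexample}
The closest earlier argument is that of Zhang and Wu~\cite{WZ25}, which was in turn inspired by \cite{CSSS20}.
They take a minimal counterexample and observe that its total Betti number is $2$.
By tracking the degree of the homology through iterated links and deletions, they show that its homology lies in a single degree, construct an equivalence relation on its vertices, prove that there are exactly three classes, and find a cycle that visits the classes in rotation.

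We borrow from them the minimal counterexample and the idea of sorting its vertices into classes.
Our classes, however, come directly from linear algebra: each node of $B(H)$ is labelled by a line in the two-dimensional homology of $I(H)$.
Adjacent nodes get different lines.
The key observation, Claim~\ref{claim:path}, is that the two ends of a path of length $3$ get the same line; it is proved by removing one vertex from one edge.
These two facts force the length of every cycle to be divisible by $3$.
We never need to track a degree or to count the classes.

\subsection*{Organization}
Section~\ref{sec:pre} fixes notation and records the exact sequence that we use.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:homotopy} is deduced from it in Section~\ref{sec:homotopy}.

\section{Preliminaries}\label{sec:pre}
We refer to \cite{Hat} for standard algebraic topology.
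Fix a field $\F$.
For a simplicial complex $X$, let $\tH(X)=\bigoplus_{i\geq -1}\tH_i(X;\F)$ be the homology of its augmented chain complex, and let $\beta(X)=\dim\tH(X)$.
Then $\beta(\{\varnothing\})=1$, while $\beta(X)=0$ if $X$ is a cone or has no faces at all.
In particular, $\beta(I(H))=0$ if $H$ has an empty edge or an \textit{isolated} vertex, that is, a vertex lying in no edge.

Let $H$ be a hypergraph on $V$. For an edge $e$, a vertex $v$ and a set $S\subseteq V$, we write
\begin{itemize}
\item $H-e$ for the hypergraph on $V$ obtained by deleting $e$,
\item $H-v$ for the hypergraph on $V\setminus\{v\}$ formed by the edges that avoid $v$, and
\item $H/S$ for the hypergraph on $V\setminus S$ with one edge $f\setminus S$ for each edge $f$ of $H$.
\end{itemize}
A hypergraph $F$ is a \textit{reduction} of $H$ if $B(F)$ is a proper subgraph of $B(H)$.
Examples are $H-e$, $H-v$, $H/S$ for $S\neq\varnothing$, and the result of removing one vertex from one edge.
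If $H$ has no ternary Berge cycle, then neither does any reduction of $H$.

The next lemma is standard. For graphs, it expresses the usual exact sequences for deleting a vertex or an edge; see for instance \cite{Mes03}.

\begin{lemma}\label{lem:pair}
Let $F$ be a hypergraph on $V$, let $S\subseteq V$, and let $A$ be the subcomplex of $I(F)$ formed by the faces that do not contain $S$.
Then the map $\iota\colon\tH(A)\to\tH(I(F))$ induced by inclusion satisfies
\[\dim\ker\iota+\dim\coker\iota=\beta(I(F/S)).\]
\end{lemma}
\begin{proof}
By the long exact sequence of the pair $(I(F),A)$, the left-hand side is the total dimension of the relative homology.
The faces of $I(F)$ outside $A$ are the sets $\tau\cup S$ with $\tau\in I(F/S)$.
Order $V$ so that $S$ comes last.
Then $\tau\cup S\mapsto\tau$ identifies the relative chain complex with the augmented chain complex of $I(F/S)$, up to a shift in degree.
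\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{restateA}
If a hypergraph $H$ has no ternary Berge cycle, then $\beta(I(H))\leq 1$.
\end{restateA}

\begin{proof}
Suppose not, and choose a counterexample $H$ such that $\beta(I(F))\leq 1$ for every reduction $F$ of $H$.
Put $K=I(H)$ and $W=\tH(K)$.
Since $\dim W\geq 2$, the vertex set of $H$ is nonempty.
For a vertex $v$ and an edge $e$, put $K_v=I(H-v)$ and $K^e=I(H-e)$, so that $K_v\subseteq K\subseteq K^e$.
These inclusions define subspaces of $W$:
\[L_v=\im\bigl(\tH(K_v)\to W\bigr),\qquad L_e=\ker\bigl(W\to\tH(K^e)\bigr).\]

\begin{claim}\label{claim:lines}
For every vertex $v$ and every edge $e$, we have $\beta(K_v)=\beta(K^e)=1$, and $L_v$ and $L_e$ are lines.
If $v\in e$, then $L_v\neq L_e$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:lines}]
Apply Lemma~\ref{lem:pair} with $(F,S)$ equal to $(H,\{v\})$, to $(H-e,e)$ and, if $v\in e$, to $(H-e,\{v\})$.
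In each case $F/S$ is a reduction of $H$.
Hence $\dim\ker+\dim\coker\leq 1$ for each of the maps
\[\tH(K_v)\to W,\qquad W\to\tH(K^e),\qquad \tH(K_v)\to\tH(K^e)\quad(v\in e).\]
Also $\beta(K_v)\leq1$ and $\beta(K^e)\leq 1$ by minimality.
The first map gives
\[2\leq\dim W\leq\dim L_v+1\leq\beta(K_v)+1\leq 2,\]
so equality holds throughout.
The second gives $2=\dim W\leq\dim L_e+\beta(K^e)$ with both summands at most $1$, so both equal $1$.
The third is now a map between one-dimensional spaces, and it is nonzero, since otherwise $\dim\ker+\dim\coker=2$.
It is the composite of the first two, so $L_v\neq L_e$.
\renewcommand{\qedsymbol}{$\blacksquare$}
\end{proof}

\begin{claim}\label{claim:path}
If $u\,e\,v\,f$ is a path in $B(H)$, where $u,v$ are vertices and $e,f$ are edges, then $L_u=L_f$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:path}]
Let $H'$ be the reduction of $H$ in which $e$ is replaced by $e'=e\setminus\{v\}$.
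Then $I(H')$ consists of the faces of $K$ that do not contain $e'$.
The image $M$ of $\tH(I(H'))\to W$ has dimension at most $1$, so it suffices to show that $M$ contains both $L_u$ and $L_f$.
Since $u\in e'$, we have $K_u\subseteq I(H')$, and hence $L_u\subseteq M$.

A class in $L_f$ is represented by a cycle $z$ of $K$ with $z=\partial c$ for some chain $c$ of $K^f$.
Write $c=c_1+c_2$, where $c_2$ collects the terms whose faces contain $f$.
Then $c_1$ is a chain of $K$, so $\partial c_2=z-\partial c_1$ is a cycle of $K$ that represents the same class as $z$.
Each face in $c_2$ contains $v$, because $v\in f$, and does not contain $e$, because $e$ is an edge of $H-f$.
Therefore it does not contain $e'$, and neither does any of its subsets.
Thus $\partial c_2$ is a cycle of $I(H')$, and $L_f\subseteq M$.
\renewcommand{\qedsymbol}{$\blacksquare$}
\end{proof}

Every node of $B(H)$ has degree at least $2$.
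Indeed, an empty edge or an isolated vertex would give $W=0$.
An edge $\{v\}$ would give $K_v=K$, and a vertex lying in only one edge $e$ would be isolated in $H-e$ and give $\beta(K^e)=0$; both contradict Claim~\ref{claim:lines}.

Hence $B(H)$ contains a cycle, say with nodes $x_i$ for $i\in\mathbb{Z}/2k\mathbb{Z}$, where $k\geq2$.
Any four consecutive nodes form a path with a vertex at one end and an edge at the other, so $L_{x_i}=L_{x_{i+3}}$ for all $i$ by Claim~\ref{claim:path}.
As $H$ has no ternary Berge cycle, $3$ does not divide $k$, and so $3$ generates $\mathbb{Z}/2k\mathbb{Z}$.
Thus all the lines $L_{x_i}$ coincide.
But $L_{x_0}\neq L_{x_1}$ by Claim~\ref{claim:lines}, a contradiction.
\end{proof}

\begin{remark}
The lines are easy to see when $H$ is a triangle on $\{a,b,c\}$, which has total Betti number $2$.
Here $K$ consists of three points and $B(H)$ is a hexagon.
Opposite nodes of the hexagon carry the same line; for example, $L_a$ and $L_{\{b,c\}}$ are both spanned by $b-c$.
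\end{remark}

\begin{remark}
Removing a vertex from an edge produces a subgraph of $B(H)$ that is not induced.
So the proof makes real use of the hypothesis of Theorem~\ref{thm:main}, which excludes all ternary Berge cycles.
It does not reprove the theorem of Zhang and Wu, in which only induced cycles are excluded.
\end{remark}

\section{The homotopy type}\label{sec:homotopy}
We use the decomposition into the link and the deletion of a vertex, as Kim~\cite{Kim22} did for graphs.
The only delicate case is when both are spheres, and there Theorem~\ref{thm:main} over the finite fields determines the attaching map.

\begin{restateB}
If a hypergraph $H$ has no empty edge and no ternary Berge cycle, then $I(H)$ is contractible or homotopy equivalent to a sphere.
\end{restateB}

\begin{proof}
We use induction on the number of vertices.
Let $K=I(H)$.
If $K=\{\varnothing\}$ we are done, so let $\{v\}$ be a face of $K$.
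The link and the deletion of $v$ are $A=I(H/\{v\})$ and $D=I(H-v)$.
Both hypergraphs are reductions of $H$ without empty edges, so each of $A$ and $D$ is contractible or homotopy equivalent to a sphere.
The complex $K$ is obtained from $D$ by attaching a cone over $A$.
If $A$ is contractible, then $K\simeq D$.
If $D$ is contractible, then $K$ is homotopy equivalent to the suspension of $A$, which is $\mathbb{S}^0$ when $A=\{\varnothing\}$.
In both cases we are done.

Suppose now that $A$ and $D$ are both homotopy equivalent to spheres.
Over any field, the homology of the pair $(D,A)$ is $\tH(K)$, which has dimension at most $1$ by Theorem~\ref{thm:main}.
So the map $\tH(A)\to\tH(D)$ between one-dimensional spaces is nonzero over every field.
In particular, the two spheres have the same dimension $d$.
If $d=-1$, then $K$ is a point.
Otherwise the inclusion $A\hookrightarrow D$ corresponds to a map $\mathbb{S}^d\to\mathbb{S}^d$ whose degree is divisible by no prime, and hence is $\pm1$.
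Such a map is a homotopy equivalence: for $d=0$ it is a bijection, and for $d\geq1$ maps $\mathbb{S}^d\to\mathbb{S}^d$ are classified up to homotopy by their degree \cite[Corollary~4.25]{Hat}.
Thus $K$ is the mapping cone of a homotopy equivalence, and it is contractible.
\end{proof}

\end{document}
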